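\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}

\title[Scaling limits beyond block-stability]{Scaling limit of graph classes of bounded rank-width, beyond block-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian continuum random tree, rank-width, tree-width, leaf powers, monadic second-order logic}

\begin{document}

\begin{abstract}
Consider a class of connected graphs which has bounded rank-width, is definable in counting monadic second-order logic, and in which any two members can be joined through a connector of bounded size. We prove that its uniform random members converge to the Brownian continuum random tree in the Gromov--Hausdorff--Prokhorov topology, and that its counting sequence has the universal exponent $5/2$. No decomposition of the class needs to be known. The theorem applies to $k$-leaf powers for every $k\ge3$, to $c$-connected graphs of bounded rank-width or tree-width, and to regular or Hamiltonian graphs of bounded tree-width.
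\end{abstract}

\maketitle

\section{Introduction}

This article gives a general criterion for uniform random graphs in a class to converge to the Brownian continuum random tree (CRT). The criterion is qualitative, and can be checked for classes whose generating series are unknown. We first present the classes concerned.

\subsection{Graph classes of bounded rank-width}

Panagiotou, Stufler and Weller \cite{PSW} proved convergence to the CRT for block-stable classes, in which membership is decided block by block, under the subcriticality condition of \cite{DFKKR}. Many natural constraints, such as higher connectivity or regularity, destroy block-stability. Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{BBFGP} used the split decomposition to go beyond this setting. They obtained Gromov--Prokhorov convergence for distance-hereditary graphs, for $2$-connected distance-hereditary graphs and for $3$-leaf powers. Their proofs rest on explicit systems of equations, in the line of \cite{CFL}.

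Each of these classes is the first level of a hierarchy. Distance-hereditary graphs are the connected graphs of \emph{rank-width} at most $1$. A class has bounded rank-width if and only if it has bounded clique-width, and this includes all classes of bounded tree-width \cite{Oum}. A graph is a \emph{$k$-leaf power} if its vertices are the leaves of a tree, two of them being adjacent exactly when their distance in the tree is at most $k$. At the higher levels there are infinitely many graphs without a split, and explicit equations are no longer available.

We replace the equations by two assumptions. The first is that the class is \emph{definable}: it is described by a sentence of counting monadic second-order logic. Such a sentence may quantify over vertices and sets of vertices, test adjacency, and test cardinalities modulo fixed integers.

The second assumption is a weak gluing property. Graphs are finite and simple. Two vertices are \emph{twins} if they have the same neighbours apart from each other; this is an equivalence relation. A set of vertices is \emph{connected} if it induces a nonempty connected graph.

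\begin{definition}\label{def:weld}
Let $G_1,G_2$ be disjoint connected graphs, $u_i$ a vertex of $G_i$, and $b\ge1$. A \emph{$b$-weld} of $(G_1,u_1)$ and $(G_2,u_2)$ is built as follows. First enlarge $G_i$ to a connected graph $G_i^+$ by adding at most $b$ vertices, all twins of $u_i$ in $G_i^+$. Then add two sets $N_1,N_2$ of at most $b$ new vertices each, add edges having a new end, and possibly delete edges, subject to three conditions.
\begin{enumerate}
\item $N_i$ is connected. Its neighbours outside $N_1\cup N_2$, called \emph{anchors}, lie in $G_i^+$. They include $u_i$, and all but at most $b$ of them are twins of $u_i$ in $G_i^+$.
\item Both ends of every deleted edge are anchors.
\item There are connected sets $J_i\subseteq N_i$, adjacent to no anchor, such that every edge between $N_1$ and $N_2$ joins $J_1$ to $J_2$. There is at least one such edge.
\end{enumerate}
A class of connected graphs is \emph{weldable} if, for some $b$, it contains a $b$-weld of any two of its members at any two vertices.
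\end{definition}

The simplest weld is a path from $u_1$ to $u_2$ with four new inner vertices. The connected members of a bridge-addable class \cite{MSW} closed under disjoint union form a weldable class: join $G_1$ to $G_2$ by bridges through four copies of a fixed member. In particular, block-stable classes containing an edge are weldable. Note that we do not ask the class to be closed under any cutting operation.

\subsection{The results}

Let $\CC_n$ be the set of graphs of a class $\CC$ with vertex set $[n]$, and let $\mu_n$ be the uniform measure on $[n]$. We write $(\mathcal T_\infty,d_\infty,\mu_\infty)$ for the Brownian CRT of Aldous \cite{Aldous}.

\begin{theorem}\label{th:main}
Let $\CC$ be a nonempty class of connected graphs which is definable, weldable and of bounded rank-width. There are constants $\rho,\kappa>0$ and a periodic sequence $(a_n)$ of nonnegative numbers, not all zero, such that
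\begin{equation}\label{eq:count}
|\CC_n|=(a_n+o(1))\,n^{-5/2}\rho^{-n}\,n!.
\end{equation}
Let $\mathbf G_n$ be uniform in $\CC_n$. As $n\to\infty$ along the integers with $a_n>0$,
\begin{equation}\label{eq:limit}
\Big([n],\frac{\kappa}{\sqrt n}\,d_{\mathbf G_n},\mu_n\Big)\longrightarrow(\mathcal T_\infty,d_\infty,\mu_\infty)
\end{equation}
in distribution for the Gromov--Hausdorff--Prokhorov (GHP) topology. Along the integers with $a_n=0$, the quantity $|\CC_n|\rho^n/n!$ decays exponentially.
\end{theorem}

\begin{theorem}\label{th:appl}
For each of the following classes, $|\CC_n|\sim a\,n^{-5/2}\rho^{-n}n!$ for some $a,\rho>0$, and \eqref{eq:limit} holds:
\begin{itemize}
\item[(a)] connected $k$-leaf powers, for $k\ge3$;
\item[(b)] $c$-connected graphs of rank-width at most $r$, for $c\ge2$ and $r\ge1$;
\item[(c)] $c$-connected graphs of tree-width at most $k$, for $2\le c\le k$;
\item[(d)] Hamiltonian graphs of tree-width at most $k$, for $k\ge2$;
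\item[(e)] connected $\Delta$-regular graphs of tree-width at most $k$, for $3\le\Delta\le k$, with $n$ even if $\Delta$ is odd.
\end{itemize}
\end{theorem}

The two classes of \cite{BBFGP} that are not block-stable are (a) with $k=3$ and (b) with $(c,r)=(2,1)$. For these we obtain the GHP convergence that was expected there. The closest results to (c) concern chordal graphs, which decompose along cliques. Drmota, Jin and Stufler \cite{DJS} treated $k$-trees. The $c$-connected chordal graphs of bounded tree-width were counted in \cite{CDNR}, and their scaling limit was found in \cite{CS}. Without chordality, \cite{BNS} bounds the exponential growth rate, and \cite{ZWCWK} studies exact counting and sampling under logical constraints. To our knowledge, \eqref{eq:count} and \eqref{eq:limit} were not known in any of the five families beyond the first few values of the parameters.

Neither the width bound nor weldability can be dropped. Connected planar graphs are definable and weldable, but have exponent $7/2$ \cite{GN}. Connected cographs are definable and have rank-width at most $1$, but have diameter at most $2$. Unlike \cite{BBFGP}, we do not obtain explicit constants, and like \cite{BBFGP} we only consider labelled graphs.

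\subsection{Proof strategy}

The main difficulty is that the hypotheses provide no canonical decomposition. We create one by giving the vertices independent random marks. The marks single out disjoint edge cuts of bounded size, which cut the graph into a tree of \emph{bricks}. Definability turns this tree into a finite system of equations, as it does for classes of trees in the work of Woods \cite{Woods}.

Two things could then go wrong. One brick could contain a positive fraction of the vertices, as for planar graphs. Or the system, which need not be irreducible, could have several critical components. We exclude both by differential inequalities between the series counting graphs with two and with three distinguished vertices. Bounded rank-width gives an upper bound, which shows that a finite second moment implies an exponential moment. Welding gives a lower bound, which limits the strength of the singularity. These are modelled on the tree-graph inequalities for percolation \cite{AN} and branched polymers \cite{BFG}.

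Once both possibilities are excluded, the graph is a decorated single-type Galton--Watson tree. Distances are not additive along this tree, but they are additive up to a bounded error at each cut, and this is enough.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:tools} collects the results that we quote.
\item Section~\ref{sec:upper} proves the upper inequality.
\item Section~\ref{sec:comb} introduces the decomposition and proves the lower inequality.
\item Section~\ref{sec:sing} proves \eqref{eq:count}, and Section~\ref{sec:ghp} proves \eqref{eq:limit}.
\item Sections~\ref{sec:leaf} and~\ref{sec:other} prove Theorem~\ref{th:appl}. This requires showing that $k$-leaf powers are definable.
\end{itemize}

\section{Toolbox: rank-width, logical types and the Brownian CRT}\label{sec:tools}

\subsection{Rank-width}
We refer to \cite{Oum} for the following facts. The \emph{rank} $\rk(X)$ of a set $X\subseteq V(G)$ is the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and its complement. It satisfies
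\begin{equation}\label{eq:sub}
\rk(X)+\rk(Y)\ge\rk(X\cap Y)+\rk(X\cup Y),\qquad
\rk(X)+\rk(Y)\ge\rk(X\setminus Y)+\rk(Y\setminus X).
\end{equation}
Adding or removing a vertex changes the rank of a set by at most one. The vertices of $X$ fall into at most $2^{\rk(X)}$ \emph{boundary classes}, according to their neighbourhoods outside $X$.

A \emph{rank decomposition} of $G$ is a tree with leaf set $V(G)$ and inner nodes of degree $3$. Each of its edges displays a bipartition of $V(G)$. The graph has rank-width at most $r$ if, in some decomposition, all displayed sets have rank at most $r$. For fixed $r$, the number of such graphs on $n$ vertices is at most exponential in $n$ up to isomorphism, since they have clique-width expressions of linear length.

\subsection{Types}
A \emph{coloured graph} has its vertices coloured from a fixed finite set. Distinguished vertex sets are treated as additional colours. The \emph{$q$-type} of a coloured graph is the set of sentences that it satisfies, among those with quantifier rank and moduli at most $q$. We use three standard facts \cite[Chapters 5 and 7]{CE}.
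\begin{itemize}
\item[(L1)] There are finitely many $q$-types.
\item[(L2)] Join two disjoint coloured graphs by edges, according to a fixed rule on the colours of their ends, and then recolour by a fixed rule. The $q$-type of the result depends only on the $q$-types of the two graphs.
\item[(L3)] The preimage of a definable class under a monadic second-order transduction is definable. We need this only for the operation that attaches copies of fixed graphs to vertex sets of bounded size specified by colours.
\end{itemize}
Suppose that $\rk(X)\le r$, and colour $G[X]$ by its boundary classes. By (L1) and (L2), it can be replaced by a smallest coloured graph of the same $q$-type without changing the $q$-type of $(G,X)$. The replacement has bounded size. Note also that $\rk(X)=j$ is expressible for each fixed $j$.

\subsection{Generating series}
Give each colour a positive weight, and let $w(G)$ be the product of the weights of the vertices of $G$. For a class $\DD$ of nonempty coloured graphs and an isomorphism-invariant function $f\ge0$, put
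\[
\av f_z=\sum_{n\ge1}\frac{z^n}{n!}\sum_{G\in\DD_n}w(G)f(G).
\]
We write $|G|$ for the number of vertices. A vertex is \emph{$m$-light} if its twin class, with colours ignored, has at most $m$ elements. Let $\ell_m(G)$ be the number of $m$-light vertices.

The letter $C$ denotes constants that may change from line to line. We often use the following form of the labelled product rule. Suppose that structures from given families can be assembled into one structure by adding boundedly many vertices, and that each result can be taken apart in boundedly many ways. Then the product of the series of the families is at most $C$ times the series of the results, uniformly for $z$ in a compact subset of $(0,\infty)$.

\subsection{The Brownian CRT}
Let $\mathbf e$ be a normalized Brownian excursion. For $s\le t$ put
\[
d_\infty(s,t)=2\mathbf e_s+2\mathbf e_t-4\min_{[s,t]}\mathbf e .
\]
The CRT is the quotient of $[0,1]$ by this pseudo-metric, with the image of Lebesgue measure. Uniform convergence of pseudo-metrics on $[0,1]$ implies GHP convergence of the quotients \cite[Proposition 6]{Miermont}.

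\begin{theorem}[Broutin and Marckert \cite{BM}]\label{th:BM}
Consider uniform plane trees with prescribed outdegree counts and $N\to\infty$ vertices. Suppose that the empirical outdegree distribution converges, together with its second moment, to a law of mean $1$ and variance $\varsigma^2\in(0,\infty)$. Suppose also that the maximal outdegree is $o(\sqrt N)$. If $H_i$ is the height of the $i$th vertex in depth-first order, then $(H_{\lceil Nt\rceil}/\sqrt N)_{t}$ converges in distribution to $2\mathbf e/\varsigma$ for the uniform norm.
\end{theorem}

\section{Definable classes with three marked vertices}\label{sec:upper}

In this section $\DD$ is any definable class of coloured graphs of rank-width at most $r$, where $r\ge1$, with any positive weights.

\begin{proposition}\label{prop:upper}
\begin{enumerate}
\item There are $m$ and $C$ such that $\av{|G|^2}_z\le C\av{\ell_m^2}_z$ for $0<z\le1$.
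\item If $\av{|G|^2}_1<\infty$, then $\av{|G|^2}_z<\infty$ for some $z>1$.
\end{enumerate}
\end{proposition}

We will cut a graph with three marked vertices into boundedly many pieces, and complete each piece to a member of $\DD$ by a bounded cap. The point is to choose the cuts so that locating a cap costs no more than marking one vertex.

\subsection{Titanic sets}
As in \cite{RS,HO}, a set $Y$ is \emph{titanic} if it has no partition into three, possibly empty, sets of rank less than $\rk(Y)$. Every set of rank at most $1$ is titanic. We say that $K\subseteq Y$ \emph{spans} $Y$ if $\rk(Z)\ge\rk(Y)$ whenever $K\subseteq Z\subseteq Y$. By \eqref{eq:sub}, for all sets $A$ and $Y$,
\begin{equation}\label{eq:uncross}
\begin{aligned}
A\cap Y\text{ spans }Y&\ \Longrightarrow\ \rk(A\cup Y)\le\rk(A),\\
Y\setminus A\text{ spans }Y&\ \Longrightarrow\ \rk(A\setminus Y)\le\rk(A).
\end{aligned}
\end{equation}

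\begin{lemma}\label{lem:titanic}
Let $Y$ be titanic.
\begin{enumerate}
\item If $Y=Y_1\cup Y_2\cup Y_3$, then some $Y_i$ spans $Y$.
\item Fix a rank decomposition. Either $Y$ is spanned by one of its vertices, or some displayed bipartition $(A,B)$ is such that both $Y\cap A$ and $Y\cap B$ span $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, $Y$ is covered by three subsets $Z_i$ of smaller rank. Choose them with minimal total size. If $Z_i$ meets $Z_j$, then by \eqref{eq:sub} one of $Z_i\setminus Z_j$ and $Z_j\setminus Z_i$ has rank less than $\rk(Y)$, which gives a smaller cover. So the $Z_i$ form a partition, a contradiction.

By (1), each edge of the decomposition has a side whose trace on $Y$ spans $Y$. Suppose that no edge has two such sides; in particular $\emptyset$ does not span $Y$. Orient every edge towards its spanning side, and consider a sink. By (1) it is not an inner node. It is therefore a leaf $v$, and $\{v\}$ spans $Y$.
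\end{proof}

The next proof combines the uncrossing argument of \cite{RS,HO} with a descent argument used by Korhonen \cite{Korhonen} for doubly well-linked separations.

\begin{lemma}\label{lem:partition}
Let $G$ have rank-width at most $r$, and let $x_1,x_2,x_3$ be distinct vertices. There is a partition of $V(G)$ into at most $3^{r+1}$ parts, with the $x_i$ in different parts, such that the complement of each part is titanic and has rank at most $r$.
\end{lemma}
\begin{proof}
Call a partition \emph{good} if it separates the $x_i$, and if each part and its complement are titanic of rank at most $r$. The partition into singletons is good. Take a good partition with the least number $N$ of parts.

Fix a decomposition of width at most $r$, and place each part $Y$ on it using Lemma~\ref{lem:titanic}(2). In the first case, place $Y$ at the spanning leaf. In the second, subdivide the edge displaying $(A,B)$ and attach $Y$ there as a new leaf. We get a tree of maximal degree $3$ with the parts at distinct leaves.

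Every edge of this tree displays a union of parts of rank at most $r$. This is clear for the new pendant edges. Any other edge lies on an old edge, displaying $(A,B)$ say. Each part is then spanned by its trace on the side where it was placed, and we apply \eqref{eq:uncross} to the parts one at a time. Hence there is a union $U$ of parts, with $\rk(U)\le r$, such that $U$ and its complement each contain at least $N/3$ parts.

Suppose that one of the two sides, say $U$, is not titanic. Partition it into three sets of smaller rank. By Lemma~\ref{lem:titanic}(1) and \eqref{eq:uncross}, each part inside $U$ can be moved entirely into one of these sets without increasing any of the three ranks. After doing so, replace $U$ by the set containing the most parts. The rank has decreased, and the smaller side has lost at most a factor $3$.

After at most $r$ steps, both sides are titanic and contain at least $N/3^{r+1}$ parts. One side contains at most one $x_i$. If $N>3^{r+1}$, merging the parts of that side gives a good partition with fewer parts, a contradiction.
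\end{proof}

\subsection{Counting small titanic sets}
Let $s_p(G)$ be the number of nonempty titanic sets with at most $p$ vertices.

\begin{lemma}\label{lem:count}
For every $p$ there are $m$ and $C$ such that $\av{s_p^2}_z\le C\av{\ell_m^2}_z$ for $0<z\le2$. This remains true, with the same constants, when both sums are restricted to graphs with at most $N$ vertices.
\end{lemma}
\begin{proof}
It suffices to treat the restricted sums, which are finite. Call disjoint tuples of vertices $Q_1,\dots,Q_m$ of the same length \emph{clones} if every permutation of the tuples, fixing all other vertices, is an automorphism of the uncoloured graph. Call a set \emph{rigid} if none of its nonempty subsets, in any order, belongs to a family of $m$ clones. We choose $m$ in Step~3. All vertices of a rigid set are $m$-light.

\smallskip
\emph{Step 1. Let $|K|\le p$. The number of rigid sets $P$ disjoint from $K$, with $|P|\le p$ and such that $K$ spans $K\cup P$, is bounded in terms of $m$ and $p$.}

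Otherwise, the sunflower lemma gives as many such sets $P_0\cup Q_i$ as we wish, with disjoint nonempty petals $Q_i$ of equal size. By \eqref{eq:uncross}, any union of sets $K\cup P_0\cup Q_i$ has rank at most $\rk(K)\le p$. So any union of petals has rank at most $3p$.

Order each petal. By Ramsey's theorem, we may keep a large subfamily in which the edges inside $Q_i$, and those between $Q_i$ and $Q_j$ for $i<j$, do not depend on $i$ and $j$. The pattern between two petals is symmetric. Indeed, otherwise there are coordinates $\alpha,\beta$ such that, for $i\ne j$, vertex $\alpha$ of $Q_i$ is adjacent to vertex $\beta$ of $Q_j$ exactly when $i<j$. The cut between the even and odd petals would then contain a large triangular matrix, contradicting the rank bound.

The union of the subfamily has at most $2^{3p}$ boundary classes. Hence $m$ of its petals have, coordinate by coordinate, the same neighbours outside this union. They are clones, contradicting rigidity.

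\smallskip
\emph{Step 2. There are at most $C_m\ell_m(G)$ nonempty rigid titanic sets $Y$ with $|Y|\le p$.}

Those spanned by a single vertex are counted by Step~1. For the others, fix a decomposition of width at most $r$. Its edges induce at most $2\ell_m(G)$ distinct bipartitions of the set of $m$-light vertices. By Lemma~\ref{lem:titanic}(2), it suffices to bound the number of $Y$ spanned by both $Y\cap A$ and $Y\cap B$, for one displayed bipartition $(A,B)$.

Let $P\subseteq A$ and $K\subseteq B$ have at most $p$ vertices. By (L2), whether $K$ spans $K\cup P$ depends on $K$ only through the $q$-type of $(G[B],K)$, coloured by boundary classes, for some $q$ depending on $p$. There are boundedly many such types. By Step~1, there are thus boundedly many possibilities for $Y\cap A$. The same holds for $Y\cap B$.

\smallskip
\emph{Step 3. Removing clones.} The sum $F=\av{s_p^2}_z$ counts triples $(G,Y,Y')$. Those with $Y$ and $Y'$ both rigid contribute at most $C_m^2\av{\ell_m^2}_z$. In any other triple, some tuple $Q$ in $Y$ or $Y'$ belongs to a family of $m$ clones. At least $j=(m-2p)/c^p$ of these clones avoid $Y\cup Y'$ and have the same colouring, where $c$ is the number of colours.

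Take $q$ large enough to express membership in $\DD$, and that a set of at most $p$ vertices is titanic. Consider a union of equally coloured clones, with coordinates as additional colours. By (L1) and (L2), its $q$-type is an eventually periodic function of the number of clones. Let $a$ be a common period for the finitely many patterns. If $m$ is large, deleting any $a$ of our clones therefore leaves a triple counted by $F$. This can be done in at least $j$ ways.

Conversely, $G$ is recovered from the smaller triple by choosing $Q$, the colours of the deleted clones, and the pattern between two clones. The number of choices and the weight of the deleted vertices are bounded independently of $m$. Thus
\[
F\le C_m^2\av{\ell_m^2}_z+\frac{C}{m-2p}\,F,
\]
with $C$ independent of $m$. It remains to take $m$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
Item (1) is the case $p=1$ of Lemma~\ref{lem:count}. For (2), restrict all sums to graphs with at most $N$ vertices, put $\chi_N(z)=\av{|G|^2}_z$, and let $1\le z\le2$. No constant below depends on $N$.

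Given $G\in\DD$ and distinct $x_1,x_2,x_3$, take the partition of Lemma~\ref{lem:partition}. From each part remove the marked vertex, if there is one. Colour the remaining set by its boundary classes, of which there are at most $2^{r+1}$, and call the result a \emph{piece}. The marked graph is determined by its pieces and a bounded amount of data, since adjacency between different pieces depends only on boundary classes. If $\Pi(z)$ is the series of all coloured graphs that occur as pieces, then
\[
\av{|G|(|G|-1)(|G|-2)}_z\le C(1+\Pi(z))^{3^{r+1}}.
\]

For each piece, choose a graph in which it occurs, and let $Y$ be the complement of its part. Replace $G[Y]$ by a smallest graph of the same $q$-type, for a fixed large $q$. We obtain a graph of $\DD$ with at most $N$ vertices. It consists of the piece, a titanic set of size at most some constant $p$, and possibly one further vertex. The piece is recovered from these last two sets, up to the numbering of its boundary classes. Hence $\Pi(z)\le C\av{s_p^2}_z\le C\chi_N(z)$ by Lemma~\ref{lem:count}, and
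\[
\chi_N'(z)\le C(1+\chi_N(z))^{3^{r+1}}\qquad(1\le z\le2).
\]
Since $\chi_N(1)$ is bounded, this inequality bounds $\chi_N(1+\eps)$ uniformly in $N$, for some $\eps>0$. \qed

\section{Combinatorial analysis of weldable classes}\label{sec:comb}

From now until the end of Section~\ref{sec:ghp}, $\CC$ satisfies the hypotheses of Theorem~\ref{th:main}, with welding constant $b$. Put
\[
R(z)=\sum_n n\,|\CC_n|\frac{z^n}{n!},\qquad \chi(z)=zR'(z),
\]
and let $\rho>0$ be their radius of convergence.

\subsection{Links, branches and bricks}
Give each vertex a \emph{mark} in $\{-b,\dots,b\}$, each mark having weight $1/(2b+1)$. This changes neither the series nor the law of the underlying graph. All graphs are now marked.

\begin{definition}
A \emph{link} of a connected graph is a component $J$ of the subgraph induced by the vertices with nonzero mark, such that:
\begin{itemize}
\item the vertices of $J$ have distinct marks, and degree at most $2b$ in the whole graph;
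\item the positive half and the negative half of $J$ are both connected;
\item deleting the edges between the two halves, called \emph{cut edges}, disconnects the graph.
\end{itemize}
The two components left by this deletion are the \emph{branches} of $J$. The components left by deleting the cut edges of all links are the \emph{bricks}.
\end{definition}

Distinct links are disjoint, and each half of a link lies in one brick. So the bricks and links are the vertices and edges of a connected multigraph in which every edge is a bridge, that is, of a tree.

An end of a cut edge is $(2b+1)$-light, because its twins lie in the closed neighbourhood of the other end. If two twins lie in different bricks, one of them is an end of a cut edge. Consequently,
\begin{equation}\label{eq:light}
\text{a vertex that is $m$-light in its brick is $(m+2b+1)$-light in the whole graph.}
\end{equation}

In a weld of two marked graphs, give $J_1$ distinct negative marks, $J_2$ distinct positive marks, and all other added vertices the mark $0$. Then $J_1\cup J_2$ is a link, which we call the \emph{seam}.

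\begin{lemma}\label{lem:unweld}
Let $W$ be a weld of $(G_1,u_1)$ and $(G_2,u_2)$.
\begin{enumerate}
\item If $u_1$ and $u_2$ are $m$-light, then $W$ and its seam determine $(G_1,u_1,G_2,u_2)$ up to $C_m$ possibilities. Moreover, at most $C_m$ links contain an anchor.
\item Suppose that a link of $W$ contains no anchor and separates a vertex $v$ of $G_i$ from the seam. Then it is a link of $G_i$ separating $v$ from $u_i$.
\item If $u_2$ and $v$ are $m$-light in $G_2$, then $v$ is $(2m+4b)$-light in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There are at most $m+2b$ anchors on each side, so the vertices of $N_i$ have bounded degree. There are thus boundedly many choices for the connected set $N_i\supseteq J_i$. The same then holds for the deleted edges, for $u_i$, and for the added twins.

(2) The link lies in $G_i$, and none of its vertices has lost a neighbour. In $W$, the vertex $u_i$ is on the same side of it as the seam. A path from $v$ to $u_i$ in $G_i$ avoiding its cut edges would give such a walk in $W$, since deleted edges can be bypassed through $N_i$.

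(3) The twins of $v$ in $W$ lie in $G_2^+\cup N_2$. If $v$ is an anchor, they are anchors or belong to $N_2$. Otherwise, those that are neither anchors nor in $N_2$ are twins of $v$ in $G_2^+$, and there are at most $m+b$ of these.
\end{proof}

\subsection{Two inequalities obtained by welding}
Let $A_m(z)$ be the series of graphs of $\CC$ with two distinguished $m$-light vertices, possibly equal, lying in the same brick.

\begin{proposition}\label{prop:lower}
We have $\rho<\infty$, and $A_m(\rho)<\infty$ for every $m$. Moreover,
\begin{equation}\label{eq:chi}
\chi(z)\le C(\rho-z)^{-1/2}\qquad(0<z<\rho).
\end{equation}
In particular $R(\rho)<\infty$.
\end{proposition}
\begin{proof}
Take $k$ triples $(G_i,u_i,v_i)$ counted by $A_m$. Set $H_1=G_1$, and let $H_{i+1}\in\CC$ be a weld of $(H_i,v_i)$ and $(G_{i+1},u_{i+1})$. By Lemma~\ref{lem:unweld}(3), all welds take place at $(2m+4b)$-light vertices. By the first two items of that lemma, the seam of $H_{i+1}$ is one of the last $C$ links on the path of bricks from $u_1$ to $v_{i+1}$. Undoing the welds in reverse order, we recover the $k$ triples from $(H_k,u_1,v_k)$ up to $C^k$ possibilities. Since $|H_k|\ge k$,
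\[
A_m(z)^k\le C^k(z/z')^k\chi(z')\qquad(z\le z'<\rho),
\]
where $C$ is locally bounded in $z\in(0,\infty)$ and independent of $k$ and $z'$. Letting $k\to\infty$ gives $A_m(z)\le Cz/z'$. As $A_m(z)>0$ for large $m$, we get $\rho<\infty$. Monotone convergence then gives $A_m(\rho)<\infty$.

Next take three graphs $G_i\in\CC$, each with an $m$-light vertex $u_i$ and an arbitrary vertex $x_i$. Let $H$ be a weld of $(G_1,u_1)$ and $(G_2,u_2)$, with seam $J$, and let $y$ be an end of a cut edge of $J$. Let $H'$ be a weld of $(H,y)$ and $(G_3,u_3)$, with seam $J'$.

No link of $H$ other than $J$ separates $y$ from both $x_1$ and $x_2$, since $J$ separates $x_1$ from $x_2$. By Lemma~\ref{lem:unweld}, at most $C$ links of $H'$ separate $J'$ from both $x_1$ and $x_2$. Thus $J'$ is among the first $C$ links on the path from the median brick of $x_1,x_2,x_3$ to $x_3$. Undoing this weld reveals $y$, hence $J$, and we can undo the first weld. Therefore
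\[
\av{|G|\,\ell_m}_z^3\le C\av{|G|^3}_z\qquad(\rho/2\le z<\rho).
\]
Choose $m$ by Proposition~\ref{prop:upper}(1), applied to $\CC$ with vertex weight $\rho$. We obtain $\chi^3\le C\chi'$, that is, $-(\chi^{-2})'\ge 2/C$. Integrating from $z$ to $\rho$ gives \eqref{eq:chi}.
\end{proof}

\subsection{The specification}\label{ssec:spec}
We regard a branch as a graph equipped with two further data: the half of the link that it contains, called its \emph{socket}, and the isomorphism class of the marked link, called its \emph{shape}. Since the marks in a link are distinct, two branches with the same shape and sockets of opposite signs can be glued in exactly one way.

Sockets are connected, so the links lying inside a branch $X$ do not depend on what $X$ is glued to. For each such link, the side not containing the socket of $X$ is a \emph{sub-branch} of $X$.

Two branches have the same \emph{type} if:
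\begin{itemize}
\item they have the same shape, and sockets of the same sign;
\item the distances between socket vertices, measured inside the branch, are the same;
\item any opposite branch glues with both or with neither to give a member of $\CC$.
\end{itemize}
By (L1) and (L2) there are finitely many types. Replacing a sub-branch of $X$ by another of the same type preserves the type of $X$. We keep only the types that occur in members of $\CC$.

Let $T_\tau(z)$ be the series of branches of type $\tau$, and put $\mathbf T=(T_\tau)_\tau$. Glue each such branch to a fixed opposite branch, and distinguish a vertex in the socket of the latter. This shows that
\begin{equation}\label{eq:Tfinite}
0<T_\tau(\rho)\le CR(\rho)<\infty.
\end{equation}
Decomposing at the brick that contains the socket, or the distinguished vertex, gives
\begin{equation}\label{eq:spec}
T_\tau(z)=\Phi_\tau(z,\mathbf T(z)),\qquad R(z)=\Phi_\bullet(z,\mathbf T(z)).
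\end{equation}
Here $\Phi_\tau(z,\mathbf y)$ and $\Phi_\bullet(z,\mathbf y)$ count these bricks, with a factor $y_\sigma$ for each attached branch of type $\sigma$.

Call a series with nonnegative coefficients \emph{regular} if it converges at a point whose coordinates are all strictly larger than the corresponding coordinates of $(\rho,\mathbf T(\rho))$.

\begin{proposition}\label{prop:regular}
The series $\Phi_\tau$ and $\Phi_\bullet$ are regular.
\end{proposition}
\begin{proof}
Let $\BB$ be the class of bricks of members of $\CC$, where each half-link is coloured by the type of the branch attached to it. Bricks are induced subgraphs, so $\BB$ has bounded rank-width.

A coloured graph belongs to $\BB$ exactly when it is connected, has no link, carries type colours only on valid half-links, and becomes a member of $\CC$ when a fixed representative of each indicated type is attached. By (L3), $\BB$ is definable.

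Give each vertex the weight $\rho/(2b+1)$. Give the vertex of smallest mark in a half-link coloured $\sigma$ an additional factor $T_\sigma(\rho)$. By \eqref{eq:Tfinite} these weights are finite. A sum over $\BB$ at $z=1$ is then a sum, at $z=\rho$, over members of $\CC$ with a distinguished brick. By \eqref{eq:light}, the class $\BB$ satisfies
\[
\av{\ell_m^2}_1\le A_{m+2b+1}(\rho)<\infty\qquad\text{for every }m.
\]
By Proposition~\ref{prop:upper}, the size of a brick has an exponential moment. A brick has at most as many half-links as vertices, and the claim follows.
\end{proof}

\section{Singularity analysis of the specification}\label{sec:sing}

\subsection{Critical components}
Let $M(z)$ be the Jacobian matrix $(\partial\Phi_\tau/\partial y_\sigma)$ evaluated at $(z,\mathbf T(z))$. Then $M(z)^k_{\tau\sigma}T_\sigma(z)$ counts branches of type $\tau$ with a distinguished sub-branch of type $\sigma$ at depth $k$ in the tree of bricks. The sum over $k$ is at most $zT_\tau'(z)$. So $M(z)$ has spectral radius less than $1$ for $z<\rho$, and at most $1$ for $z=\rho$.

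A strongly connected component of the directed graph of $M$ is \emph{critical} if its block of $M(\rho)$ has spectral radius $1$.

\begin{lemma}\label{lem:elim}
Let $S$ be a set of types such that the restriction of $M(\rho)$ to $S$ has spectral radius less than $1$. For $\sigma\in S$, let $U_\sigma$ count branches of type $\sigma$ in which each maximal sub-branch of a type $\tau\notin S$ is removed and weighted by $y_\tau$. Then $U_\sigma$ is regular.
\end{lemma}
\begin{proof}
The vector $(U_\sigma)$ is the increasing limit of the iteration, started at $0$, of the equations \eqref{eq:spec} indexed by $S$. At $(\rho,(T_\tau(\rho))_{\tau\notin S})$ these equations have the positive solution $(T_\sigma(\rho))_{\sigma\in S}$. By Proposition~\ref{prop:regular} and the implicit function theorem, they still have a positive solution at slightly larger parameters. That solution bounds the iteration.
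\end{proof}

If there were no critical component, we could take for $S$ the set of all types, and $R$ would converge beyond $\rho$. So a critical component exists.

Let $\tau$ be a type in a critical component. A \emph{$\tau$-node} is a branch of type $\tau$ whose maximal sub-branches of type $\tau$ have been removed, leaving \emph{holes}. Let $\Theta_\tau(z,y)$ count $\tau$-nodes, with $y$ marking holes. Then
\[
T_\tau=\Theta_\tau(z,T_\tau),\qquad
\sum_{k\ge0}M(z)^k_{\tau\tau}=\sum_{j\ge0}\big(\partial_y\Theta_\tau(z,T_\tau(z))\big)^j.
\]
These sums are finite for $z<\rho$ and infinite for $z=\rho$. Hence
\begin{equation}\label{eq:crit}
\partial_y\Theta_\tau(\rho,T_\tau(\rho))=1.
\end{equation}
The series $\Theta_\tau$ is not affine in $y$. Otherwise \eqref{eq:crit} would give $T_\tau(\rho)=\Theta_\tau(\rho,0)+T_\tau(\rho)$, whereas $\Theta_\tau(\rho,0)>0$. So some node has at least two holes. Iterating this node, we see that
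\begin{equation}\label{eq:many}
\text{$\CC$ contains graphs with arbitrarily many disjoint branches of type $\tau$.}
\end{equation}
If such a graph is welded at an end $u$ of a cut edge, then only the anchors and the neighbours of $u$ have their neighbourhoods changed. These are boundedly many, so all but boundedly many of the branches survive in the weld.

\subsection{Uniqueness of the critical component}
Choose a critical component $\Gamma$ from which no other critical component can be reached. From now on fix $\tau\in\Gamma$, and write $T=T_\tau$ and $\Theta=\Theta_\tau$.

Let $S$ consist of the types reachable from $\tau$, other than $\tau$ itself. A proper principal submatrix of an irreducible nonnegative matrix has a strictly smaller spectral radius. So Lemma~\ref{lem:elim} applies to $S$, and $\Theta$ is regular.

Thus $T=\Theta(z,T)$, where $\Theta$ has nonnegative coefficients, vanishes at $z=0$, is regular, is not affine in $y$, and satisfies \eqref{eq:crit}. This is the smooth implicit-function schema. In its periodic form \cite{BBY}, it gives integers $d\ge1$ and $e$, and a constant $\alpha>0$, such that
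\begin{equation}\label{eq:Tcoef}
[z^n]T\sim\alpha\,n^{-3/2}\rho^{-n}\ \text{ for }n\equiv e\pmod d,\qquad [z^n]T=0\ \text{ otherwise}.
\end{equation}
In particular $T'(z)\ge C^{-1}(\rho-z)^{-1/2}$ near $\rho$.

\begin{lemma}\label{lem:reach}
Suppose that some $G_0\in\CC$ has three disjoint branches of types $\tau$, $\tau$ and $\sigma$. Then some branch of type $\tau$ has a sub-branch of type $\sigma$.
\end{lemma}
\begin{proof}
Suppose not. Replace the first two branches by arbitrary branches $X_1,X_2$ of type $\tau$, with distinguished vertices $x_1,x_2$. This gives a graph $G\in\CC$.

Follow the links on the path of bricks from $x_1$ to $x_2$, and consider the side of each link that contains $x_1$. At the link of $X_1$ this side has no sub-branch of type $\sigma$. At the link of $X_2$ it has one. The first link at which such a sub-branch appears is determined by $(G,x_1,x_2)$, and the links of $X_1$ and $X_2$ are within $|G_0|$ steps of it. Hence $(zT'(z))^2\le C\chi(z)$ near $\rho$. The left side is at least $C^{-1}(\rho-z)^{-1}$, which contradicts \eqref{eq:chi}.
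\end{proof}

\begin{proposition}\label{prop:unique}
The component $\Gamma$ is the only critical component. Moreover $R(z)=\Psi(z,T(z))$ for a regular series $\Psi(z,y)$ that depends on $y$.
\end{proposition}
\begin{proof}
Let $\sigma$ lie in a critical component. By \eqref{eq:many}, we can weld a graph with many branches of type $\tau$ to a graph with many branches of type $\sigma$, so that most of them survive. By Lemma~\ref{lem:reach}, $\sigma$ is reachable from $\tau$. Therefore $\sigma\in\Gamma$.

Let $\Psi$ count graphs of $\CC$ with a distinguished vertex, in which the maximal branches of type $\tau$ avoiding this vertex are replaced by holes. Lemma~\ref{lem:elim} now applies to the set of all types other than $\tau$, so $\Psi$ is regular.
\end{proof}

\subsection{Asymptotic enumeration}\label{ssec:enum}
Sample a structure counted by $R(\rho)$ with probability proportional to its weight. It consists of a root part with $I$ vertices and $L$ holes, filled with independent branches of sizes $S_1,S_2,\dots$. By Proposition~\ref{prop:unique}, $I$ and $L$ have exponential moments and $\PP(L\ge1)>0$. By \eqref{eq:Tcoef}, $\PP(S_1=n)\sim\alpha'n^{-3/2}$ for $n\equiv e\pmod d$, where $\alpha'=\alpha/T(\rho)$.

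If $S_1+\dots+S_j=n$, then some summand is at least $n/j$. So this event has probability at most $Cj^{5/2}n^{-3/2}$. If we also require a second summand to exceed $t$, the probability is at most $C_jt^{-1/2}n^{-3/2}$. Hence, for fixed $j\ge1$ and $n\equiv je\pmod d$, the probability is asymptotic to $j\alpha'n^{-3/2}$, and conditionally on the event all summands but the largest are tight. By dominated convergence,
\[
\PP(I+S_1+\dots+S_L=n)=\Big(\alpha'\,\EE\big[L\,;\ I+Le\equiv n \bmod d\big]+o(1)\Big)n^{-3/2}.
\]
The left side equals $n|\CC_n|\rho^n/(n!\,R(\rho))$. This proves \eqref{eq:count}, with $(a_n)$ of period dividing $d$. If $a_n=0$, only $L=0$ contributes, and the probability is exponentially small.

The argument also shows the following. Along the integers with $a_n>0$, the graph $\mathbf G_n$ has with high probability a branch of type $\tau$ containing all but a tight number of its vertices. Given its size, this branch is uniform.

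The next lemma will remove the periodicity in the applications.

\begin{lemma}\label{lem:period}
Let $X$ and $X'$ be branches of the same type. Suppose that every $(G_1,u_1)$ with $G_1\in\CC$ has a weld in $\CC$ in which the opposite side of the seam is $X$. Then $d$ divides $|X|-|X'|$.
\end{lemma}
\begin{proof}
Take $G_1$ as in \eqref{eq:many}. By Lemma~\ref{lem:reach}, some branch of type $\tau$ has a sub-branch of the type of $X$. Replacing this sub-branch by $X$ or by $X'$ gives two branches of type $\tau$. Their sizes are congruent modulo $d$ by \eqref{eq:Tcoef}.
\end{proof}

\section{Distances and Gromov--Hausdorff--Prokhorov convergence}\label{sec:ghp}

Distances inside a branch exceed those in the ambient graph by at most $b$, since the socket is connected. By Section~\ref{ssec:enum}, it is therefore enough to prove \eqref{eq:limit} for a uniform branch of type $\tau$ with $n\equiv e\pmod d$ vertices.

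\subsection{The tree of nodes}
Sample a $\tau$-node with probability proportional to its weight in $\Theta(\rho,T(\rho))$, and order its holes using the labels. The node is a connected graph with $s\ge1$ vertices and $\xi\le s$ holes. Since $\Theta$ is regular, $s$ has an exponential moment. Put $\bar s=\EE s$. By \eqref{eq:crit} we have $\EE\xi=1$, and $\xi$ has positive variance $\varsigma^2$ because $\Theta$ is not affine.

A branch sampled from $T(\rho)$ is a Galton--Watson tree of independent such nodes. We list them in depth-first order, as the beginning of an infinite i.i.d.\ sequence. A uniform branch is obtained by conditioning on having $n$ vertices in total, an event of probability of order $n^{-3/2}$. We may thus ignore events of probability $o(n^{-3/2})$, which we call \emph{negligible}. Only the first $n$ nodes matter.

Outside a negligible event, these nodes have size at most $\log^2n$, and
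\begin{equation}\label{eq:mass}
|s_1+\dots+s_k-k\bar s|\le n^{2/3}\qquad(k\le n).
\end{equation}
The analogous estimate holds for the partial sums of $\xi_i^2$, and of $\mathbf 1_{\xi_i=j}$ for each fixed $j$. So the conditioned tree has $N\sim n/\bar s$ nodes, and its outdegrees satisfy the hypotheses of Theorem~\ref{th:BM} in probability.

Given the multiset of nodes, all orderings that encode a tree are equally likely. The plane tree is therefore uniform given its outdegree counts. Hence
\begin{equation}\label{eq:height}
\big(H_{\lceil Nt\rceil}/\sqrt n\big)_t\longrightarrow\frac{2}{\varsigma\sqrt{\bar s}}\,\mathbf e
\end{equation}
in distribution for the uniform norm.

\subsection{Distances along ancestral lines}
If a node $y$ is an ancestor of a node $x$, let $D(y,x)$ be the graph distance between their sockets.

\begin{lemma}\label{lem:dist}
There is $\lambda\ge1$ with the following property. For every $\eps>0$, outside a negligible event,
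\[
|D(y,x)-\lambda k|\le\eps k+C\log^4n
\]
for all nodes $x,y$ among the first $n$ such that $x$ lies $k$ generations below $y$.
\end{lemma}
\begin{proof}
A shortest path between the two sockets stays between them. It may enter a side branch of type $\tau$, but the length of such a detour is determined by $\tau$. So $D(y,x)$ depends only on the $k$ nodes from $y$ to the parent of $x$, each with the hole that leads to $x$.

Give each pair consisting of a node and one of its holes the probability of the node. Since $\EE\xi=1$, this defines a probability law, under which the size still has an exponential moment. Glue an i.i.d.\ sequence of such pairs into a chain, and let $D_{i,j}$ be the distance between its $i$th and $j$th sockets. By the branching property, the expected number of descendants $x$ of $y$ at generation $k$ with $D(y,x)\in E$ is $\PP(D_{0,k}\in E)$, for every set $E$.

The sockets are disjoint separators of diameter at most $b$. For $i<j<k$ we thus have
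\[
D_{i,j}+D_{j,k}\le D_{i,k}\le D_{i,j}+D_{j,k}+b.
\]
Also, $D_{0,k}$ lies between $k$ and the total size of the first $k$ nodes. So $\lambda=\lim\EE D_{0,k}/k$ exists in $[1,\infty)$.

Fix $h$ so that $b/h$ and $|\EE D_{0,h}/h-\lambda|$ are less than $\eps/4$. The variables $D_{ih,(i+1)h}$ are i.i.d.\ and have an exponential moment. Cram\'er's bound gives
\[
\PP(|D_{0,k}-\lambda k|>\eps k)\le Ce^{-k/C}.
\]
Sum this over $k\ge\log^2n$ and over the $n$ choices of $y$. For $k<\log^2n$, use the bound on the sizes of the nodes.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:main}}
Let two vertices lie in nodes $x$ and $x'$, with last common ancestor $y$. Since nodes have diameter at most $\log^2n$, the distance between these vertices is $D(y,x)+D(y,x')+O(\log^2n)$. By Lemma~\ref{lem:dist} and \eqref{eq:height}, it equals $\lambda$ times the tree distance between $x$ and $x'$, up to an error that is uniformly $o(\sqrt n)$ in probability.

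List the vertices $v_1,\dots,v_n$ node by node in depth-first order. By \eqref{eq:mass}, $v_{\lceil nt\rceil}$ lies in a node of index $Nt+o(N)$, uniformly in $t$. The tree distance between the nodes of indices $i\le j$ is $H_i+H_j-2\min_{[i,j]}H+O(1)$. Therefore \eqref{eq:height} gives
\[
\frac{\kappa}{\sqrt n}\,\mathrm{dist}(v_{\lceil nt\rceil},v_{\lceil nt'\rceil})\longrightarrow d_\infty(t,t'),\qquad \kappa=\frac{\varsigma\sqrt{\bar s}}{\lambda},
\]
in distribution for the uniform norm. The map $t\mapsto v_{\lceil nt\rceil}$ sends Lebesgue measure to the uniform measure on the vertices. This proves \eqref{eq:limit}. \qed

\section{The case of $k$-leaf powers}\label{sec:leaf}

Fix $k\ge3$. A tree representing a $k$-leaf power can be refined into a rank decomposition. The neighbourhood of a leaf across an edge depends only on its original distance to that edge, so the rank-width is at most $k+1$.

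\subsection{Definability}
Eppstein and Havvaei \cite{EH} described $k$-leaf powers by a formula that quantifies over sets of edges of an auxiliary graph. We need a formula that uses only sets of vertices. The key observation is that a representing tree can be rebuilt from the depths of its leaves. For $h:V(G)\to\mathbb Z$, put
\[
f(x,y)=\Big\lceil\frac{h(x)+h(y)-k}{2}\Big\rceil .
\]

\begin{lemma}\label{lem:leaf}
A connected graph $G$ is a $k$-leaf power if and only if there is $h$ such that:
\begin{enumerate}
\item $|h(x)-h(y)|\le k-2$ for every edge $xy$;
\item no two distinct nonadjacent vertices $x,y$ are joined by a path all of whose edges $uv$ satisfy $f(u,v)\ge f(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $|G|\ge3$. Condition (1) says that $f(x,y)<\min(h(x),h(y))$ on edges.

Root a representing tree at an inner node. Let $h$ be the depth, and $L(x,y)$ the depth of the last common ancestor of $x$ and $y$. Then $xy$ is an edge exactly when $L(x,y)\ge f(x,y)$. Condition (1) follows from $L(x,y)<\min(h(x),h(y))$. Condition (2) follows from $L(x,y)\ge\min(L(x,u),L(u,y))$.

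Conversely, for $x\ne y$, let $L(x,y)$ be the maximum over paths from $x$ to $y$ of the minimum of $f$ over their edges. Then $L$ satisfies the two inequalities just used. For each $i$, the relation ``$x=y$ or $L(x,y)\ge i$'' is therefore an equivalence relation on $\{h\ge i\}$. Its classes are the nodes at level $i$ of a tree, which has a leaf $x$ at level $h(x)$ and whose last common ancestors are at the levels given by $L$. By definition $L\ge f$ on edges, and by (2) $L<f$ on nonedges. So this tree represents $G$.
\end{proof}

\begin{proposition}\label{prop:leafdef}
The class of connected $k$-leaf powers is definable.
\end{proposition}
\begin{proof}
Condition (2) implies:
\begin{itemize}
\item[(3)] $h(u)<\max(h(x),h(y))$ for every induced path $x,u,y$.
\end{itemize}
Applying (3) to a vertex of maximal $h$ on a cycle shows that $G$ is chordal.

Assume (1) and (3), and suppose that (2) fails for $x,y$. Put $i=f(x,y)$, and take a shortest path from $x$ to $y$ with $f\ge i$ on all edges. We claim that $h$ stays in $(i,i+2k]$ along it. By (1), $h>i$ on the path, and hence $h(x),h(y)<i+k$. If the maximum of $h$ exceeded $i+2k$, it would be attained at an inner vertex. The two neighbours of this vertex on the path would have $h>i+k$, and would be adjacent by (3). The edge between them would shorten the path. This proves the claim.

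The sentence now states that $G$ is connected and chordal, and guesses $h$ modulo $4k$ as a partition into $4k$ sets. It requires the difference along each edge to have a representative in $[-(k-2),k-2]$. These representatives sum to zero around each triangle, and hence, by chordality, around each cycle. So the residues lift to a function $h$ satisfying (1). Condition (3) can be read from the residues.

Finally, for $0\le i<4k$, let $V_i$ be the set of vertices whose residue has a representative in $(i,i+2k]$. On each component of $G[V_i]$, the function $h$ differs from these representatives by a constant. Computing $f$ from the representatives, the sentence forbids distinct nonadjacent $x,y\in V_i$ with $f(x,y)=i$ that are joined in $G[V_i]$ by edges with $f\ge i$. This is a connectivity condition, so it is expressible. By the claim, these requirements together are equivalent to (2).
\end{proof}

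\begin{remark}
Together with the algorithms of \cite{CMR,HO}, Proposition~\ref{prop:leafdef} shows that $k$-leaf powers can be recognized in time $O_k(n^3)$. In the algorithm of Lafond \cite{Lafond}, the exponent of $n$ depends on $k$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:appl}(a)}
Take trees representing $G_1$ and $G_2$, and let $p_i$ be the parent of the leaf $u_i$. Join $p_1$ to $p_2$ by a path of length $5(k-2)$. Attach a new leaf to each of the four inner nodes whose distance from $p_1$ is a multiple of $k-2$.

In the resulting leaf power, the four new vertices induce a path. Its ends are adjacent to the leaves with parent $p_1$ and $p_2$ respectively, which are twins of $u_1$ and $u_2$. There are no other new edges. This is a weld, so Theorem~\ref{th:main} applies.

Let $X$ be the side of the seam containing $G_2$, and let $Z$ be any opposite branch. Gluing $Z$ to $X$ gives a $k$-leaf power if and only if $Z$ together with the socket of $X$, a pendant vertex, is one. One direction holds because leaf powers are closed under taking induced subgraphs. For the other, the pendant vertex can be represented by a leaf with no sibling leaf, and we continue the above construction from its parent. So the type of $X$ does not depend on $G_2$. Taking two graphs $G_2$ of consecutive sizes, Lemma~\ref{lem:period} gives $d=1$. \qed

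\section{The case of $c$-connected, Hamiltonian and regular graphs}\label{sec:other}

All the remaining classes have bounded rank-width and are definable. Rank-width at most $r$ is definable by \cite{CO}. Tree-width at most $k$ is characterized by finitely many excluded minors. Connectivity and regularity are expressible directly. Hamiltonicity is expressible with edge sets, and quantification over edge sets can be eliminated on graphs of bounded tree-width \cite{CE}.

We use three elementary facts. Adding a vertex with at least $c$ neighbours preserves $c$-connectivity. The union of two $c$-connected graphs sharing at least $c$ vertices is $c$-connected. The tree-width of two graphs glued along a clique is the larger of their tree-widths.

\subsection{The welds}
\emph{Class (b).} Add twins so that $u_i$ becomes a clique $U_i$ of size $c$. Add four new cliques of size $c$, arranged in a path from $U_1$ to $U_2$, and join consecutive cliques completely. The result is $c$-connected. It arises from $G_1$ and $G_2$ by adding bridges and twins, which preserves rank-width at most $r$ for $r\ge1$.

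\emph{Class (c).} Choose a set $S_i\ni u_i$ of $c$ vertices lying in one bag of a tree decomposition of $G_i$ of width at most $k$. This is possible because $G_i$ has at most $k$ vertices or is a spanning subgraph of a $k$-tree. List $S_1$, then $4c$ new vertices, then $S_2$. Join each new vertex to all vertices at most $c$ places from it in the list. The result is $c$-connected. Bags of $c+1$ consecutive vertices connect the two decompositions, so the tree-width is at most $k$.

\emph{Class (d).} Choose an edge $u_iu_i'$ on a Hamiltonian cycle of $G_i$. Join these two edges by a ladder with four new rungs. The result is Hamiltonian and has tree-width at most $k$.

\emph{Class (e).} Delete an edge $u_iu_i'$ of $G_i$. Take four copies of $K_{\Delta+1}$ and delete two disjoint edges from each, a left one and a right one. Each copy stays connected, with diameter $2$. Arrange the copies in a row between $G_1$ and $G_2$, and join the ends of each pair of facing deleted edges by two disjoint edges. The result is connected and $\Delta$-regular. With the deleted edges restored, it is made of $G_1$, $G_2$, four-cycles and copies of $K_{\Delta+1}$ glued along edges. So its tree-width is at most $k$.

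In each case the new vertices form four consecutive groups. We take the first two as $N_1$, the last two as $N_2$, and the two middle groups as $J_1$ and $J_2$. Definition~\ref{def:weld} is satisfied, so Theorem~\ref{th:main} applies.

\subsection{The period}
Let $X$ be the side of the seam containing $G_2$, and let $Z$ be any opposite branch. In cases (b), (c) and (d), the socket $J_2$ is a clique. Gluing $Z$ to $X$ gives a member of the class exactly when the subgraph induced by $Z\cup J_2$ is a member.

In case (e), let $Z'$ consist of $Z$, the two cut edges, and an edge joining their ends in $X$. The glued graph contains $Z'$ as a minor, and is a subgraph of $Z'$ glued along an edge to a graph of tree-width at most $k$. So it belongs to the class exactly when $Z'$ has tree-width at most $k$ and all vertices of $Z$ have degree $\Delta$ in $Z'$.

In all cases the distances in the socket are fixed, so the type of $X$ does not depend on $G_2$. By Lemma~\ref{lem:period}, $d$ divides the difference between the sizes of any two members of the class. Classes (b), (c) and (d) contain graphs of all large sizes, so $d=1$. Class (e) contains $K_{\Delta+1}$, $K_{\Delta,\Delta}$ and the graph on $2\Delta+2$ vertices obtained from two copies of $K_{\Delta+1}$ by switching a pair of edges. Hence $d$ divides $\gcd(\Delta+1,2)$. This completes the proof of Theorem~\ref{th:appl}. \qed

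\end{document}
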